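# Surface braid groups, hyperbolic groups, and the law of cosines

Claude

*Autonomous unpublished manuscript*

**Abstract.** L. Chen proved that a homomorphism from the pure braid group of a surface of genus at least two to a torsion-free hyperbolic group either has cyclic image or factors through a single strand. For closed surfaces she proved the same for finite-index normal subgroups with abelian quotient. We give one short, elementary proof of both statements, based on rotating two points around three circles in the plane. It also proves the finite-index statement for punctured surfaces, which Chen left open.

## 1. Introduction

Let $S$ be a closed connected oriented surface of genus $g\ge2$ with finitely many points (possibly none) removed. Let $\mathrm{PConf}_n(S)$ be the space of ordered $n$-tuples of distinct points of $S$, where $n\ge1$. Put
$$P=\pi_1(\mathrm{PConf}_n(S)),\qquad \pi=\pi_1(S).$$
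The $j$th coordinate induces $p_j:P\to\pi$. Let $K$ be the kernel of $(p_1,\dots,p_n):P\to\pi^n$.

We consider target groups $\Lambda$ with the following property.

**(C)** *The centralizer of every nontrivial element is infinite cyclic.*

Every torsion-free hyperbolic group satisfies (C). Indeed, its nontrivial elements have virtually cyclic centralizers [BH, III.Γ.3.10], and a torsion-free virtually cyclic group is cyclic.

**Theorem A.** *Let $\Gamma\le P$ be a finite-index subgroup containing $K$. This includes every finite-index normal subgroup with abelian quotient. Put $\Gamma_j=p_j(\Gamma)$.*

1. *If $\Lambda$ satisfies (C), then every homomorphism $\phi:\Gamma\to\Lambda$ has cyclic image or factors through some $p_j:\Gamma\to\Gamma_j$.*
2. $H^1(\Gamma;\mathbb Q)=\bigoplus_j p_j^*H^1(\Gamma_j;\mathbb Q)$.

### Previous results

Chen first proved part 1 for $\Gamma=P$ and free or surface-group targets [C1]. The best previous results are in [C2], where $\Lambda$ is any torsion-free non-elementary hyperbolic group. Our references to that paper follow its arXiv version.

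- Theorems 1.1 and 1.2 of [C2] are parts 1 and 2 for closed $S$ and abelian $P/\Gamma$. Their proof covers all finite-index $\Gamma\supseteq K$.
- Theorem 1.3 of [C2] is part 1 for punctured $S$ and $\Gamma=P$.

Chen and Salter [CS] treat genus one, where the answer is different. I know of no other proof of the theorems of [C2].

Chen's proof has two steps: show that $\phi$ kills $K$, and then study finite-index subgroups of $\pi^n$. The difficulty is in the first step.

For closed $S$, she describes the centralizer of a twist of two strands as a central extension of the braid group on $n-1$ strands. She identifies its Euler class by comparison with the unit tangent bundle. She then shows that this class is nonzero, using the second cohomology of configuration spaces, which is computed in [C1] with Totaro's spectral sequence. For punctured $S$ the class vanishes rationally. There she gives a separate argument for $\Gamma=P$, using the closed case and five lantern and pushing relations.

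### What is new

We keep Chen's two steps, but replace both of her arguments for the first step by Lemma 1 below and an average over cosets. Only two strands move, and the calculation is the same for every genus, number of strands and number of punctures.

The proof of Theorem A uses no Euler classes, second cohomology, spectral sequences, mapping class groups or lantern relations, and it does not determine any centralizer in $P$. It quotes no result of [C1] or [C2].

The argument also proves more. Chen states in [C2, §1] that she does not know whether her Theorems 1.1 and 1.2 hold for punctured surfaces. Theorem A shows that they do.

An independent appendix gives a short proof of the remaining main result of [C2], which concerns the disk.

### Sources of the ideas

The pairings used below are an algebraic version of the inner product of translation vectors of commuting isometries of a CAT(0) space. Comparing the lengths of conjugate elements in a flat is Gersten's trick [Ge]. Using a homomorphism on the centralizer of a twist is Bridson's method [B], which also underlies [C2]. Section 5 is a shortened form of Chen's argument for products.

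## 2. Preliminaries

Write $C(x)$ for the centralizer of $x$. A group satisfying (C) is torsion-free, and in it
$$\text{commuting nontrivial elements have the same centralizer.}\tag{1}$$
Indeed, each of the two centralizers is abelian and contains both elements, so each lies in the other.

A *twist* is an element of $P$ freely homotopic to a loop in which one point runs once around a small circle centred at another, while the remaining points stay fixed. Equivalently, it is a meridian of a diagonal $\{x_j=x_k\}\subset S^n$. The part of this diagonal outside the other diagonals is a copy of $\mathrm{PConf}_{n-1}(S)$, which is connected. So all twists of a given pair of strands are conjugate up to inversion.

We use the classical fact that *$P\to\pi^n$ is onto and $K$ is generated by the twists* (compare [Go]). This is general position. A generic loop in $S^n$ misses the diagonals, and a generic disk meets them transversally in finitely many points, each on only one diagonal.

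**Definition.** A *pairing* on a group assigns a rational number $\langle x,y\rangle$ to each pair of **commuting** elements, in such a way that

- $\langle x,y\rangle=\langle y,x\rangle$;
- $\langle sxs^{-1},sys^{-1}\rangle=\langle x,y\rangle$ for all $s$;
- $\langle x,\cdot\rangle:C(x)\to\mathbb Q$ is a homomorphism for every $x$.

If $z=uv=vu$, then expanding $\langle v,v\rangle=\langle zu^{-1},zu^{-1}\rangle$ gives the law of cosines:
$$2\langle z,u\rangle=\langle z,z\rangle+\langle u,u\rangle-\langle v,v\rangle.\tag{2}$$

## 3. Three circles

**Lemma 1.** *Let $T\in P$ be a twist. Then $T\in[P,P]$, and $\langle T,T\rangle=0$ for every pairing on $P$.*

*Proof.* Say $T$ twists strands 1 and 2. Both assertions are invariant under conjugation and inversion, so we may choose the base point and the twist of these strands as we like.

Since $g\ge2$, there is an open pair of pants $Y\subset S$ with connected complement. Park the points $x_3,\dots,x_n$ outside $Y$ and drop them from the notation. Identify $Y$ with $\mathbb C\setminus\{q_+,q_-\}$, where $q_\pm=(\pm1+i)/2$.

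Consider the unit circles centred at $w=1,-1,i$. All three pass through $0$. The first encloses only $q_+$, the second only $q_-$, and the third both. Each is nonseparating in $S$, because each of its two sides in $Y$ contains an end of $Y$. The annuli
$$A_w=\{y:\tfrac34<|y-w|<\tfrac54\}$$
lie in $Y$.

Put $\varepsilon=1/10$ and take $(0,\varepsilon)$ as base point. With $0\le t\le 2\pi$, define loops in $\mathrm{PConf}_2(A_w)$ by
$$T=(0,\ \varepsilon e^{it}),\qquad z_w=(w-we^{it},\ \ w-we^{it}+\varepsilon e^{it}).$$
Thus $z_w$ rotates both points rigidly once about $w$.

**Step 1: $\langle z_w,T\rangle=0$ for each $w$.**

Fix $w$, write $z=z_w$ and $A=A_w$, and use a coordinate centred at $w$. Let $G\le P$ be the image of $\pi_1(\mathrm{PConf}_2(A))$.

Every configuration $(y_1,y_2)$ in $A$ has a rotation loop $(e^{it}y_1,e^{it}y_2)$. Carried to the base point along any path in $\mathrm{PConf}_2(A)$, this loop equals $z$, as one sees by rotating the whole path. In particular, $z$ is central in $G$.

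Put $r=0.9$ and $R=1.1$, and consider the loops
$$u=(re^{it},1),\quad v=(r,e^{it}),\qquad u'=(Re^{it},1),\quad v'=(R,e^{it}).$$
Make them elements of $G$ by joining $(r,1)$ and $(R,1)$ to the base point in $\mathrm{PConf}_2(A)$. They have three properties.

(a) *$z=uv=vu$ and $z=u'v'=v'u'$.* The loops $u,v$ are the two factors of the torus $(re^{is},e^{it})$, whose diagonal is a rotation loop. The same holds with $R$ in place of $r$.

(b) *$u'\equiv uT$ modulo $[G,G]$.* In $A\setminus\{1\}$, the circle of radius $R$ is homologous to the circle of radius $r$ plus a small counterclockwise circle about $1$. Moving the first point around that small circle is freely homotopic to $T$ in $\mathrm{PConf}_2(A)$.

(c) *In $P$, $v$ is conjugate to $v'$, and $u$ is conjugate to $u'$.* The unit circle is nonseparating, so some path in $S$ joins $r$ to $R$ and misses both this circle and the parked points. Moving the first point along this path is a free homotopy from $v$ to $v'$. Sliding radially deforms $u$ to $(e^{it},R)$ and $u'$ to $(e^{it},r)$. These two loops are freely homotopic by moving the second point along the same path.

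Properties (b) and (c) give $T\in[P,P]$.

By (c), $\langle u,u\rangle=\langle u',u'\rangle$ and $\langle v,v\rangle=\langle v',v'\rangle$. So (a) and (2) give
$$\langle z,u'\rangle=\langle z,u\rangle.$$
But $\langle z,\cdot\rangle$ is a homomorphism on $G$, so (b) gives $\langle z,u'\rangle=\langle z,u\rangle+\langle z,T\rangle$. Hence $\langle z,T\rangle=0$.

**Step 2: adding up.**

Return to the original coordinate. Let $Y'$ be the plane minus the closed $\varepsilon$-disks about $q_\pm$, and consider
$$Y'\times S^1\to \mathrm{PConf}_2(Y),\qquad (y,\theta)\mapsto(y,\ y+\varepsilon\theta).$$
The circle factor maps to $T$, so the fundamental group of $Y'\times S^1$ maps into $C(T)$. Thus $\langle T,\cdot\rangle$ induces a homomorphism on $H_1(Y'\times S^1)=\mathbb Z^3$. As coordinates on $\mathbb Z^3$, take the winding numbers of $y$ about $q_+$ and $q_-$, and the degree of $\theta$. Our four loops come from loops in $Y'\times S^1$, with classes
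$$z_1=(1,0,1),\quad z_{-1}=(0,1,1),\quad z_i=(1,1,1),\quad T=(0,0,1).$$
Therefore
$$\langle T,T\rangle=\langle T,z_1\rangle+\langle T,z_{-1}\rangle-\langle T,z_i\rangle=0.\qquad\blacksquare$$

In particular $K\subseteq[P,P]$. So a normal subgroup with abelian quotient contains $K$, as asserted in Theorem A.

## 4. Homomorphisms kill the twists

We recall the standard transfer argument.

**Lemma 2.** *Let $N$ be a finite-index normal subgroup of a group $G$, and let $m\ge1$ satisfy $y^m\in N$ for all $y\in G$. If a homomorphism $f:N\to\mathbb Q$ is invariant under conjugation by $G$, then $y\mapsto f(y^m)$ is a homomorphism on $G$.*

*Proof.* Choose coset representatives $s$, and write $\bar y$ for the representative of $Ny$. The map $F(y)=\sum_s f\big(sy\,(\overline{sy})^{-1}\big)$ is a homomorphism on $G$, because $s\mapsto\overline{sy}$ permutes the representatives. On $N$ it equals $[G:N]f$. So $f(y^m)=mF(y)/[G:N]$. $\blacksquare$

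**Proposition 3.** *Let $\Gamma$ be as in Theorem A. Suppose that $\Lambda$ satisfies (C) or that $\Lambda=\mathbb Q$. Then every homomorphism $\phi:\Gamma\to\Lambda$ kills $K$.*

*Proof.* The group $\Lambda$ has a pairing $\lambda\cdot\mu$ with $\lambda\cdot\lambda>0$ for every nontrivial $\lambda$. On $\mathbb Q$, take multiplication. Under (C), put $1\cdot1=0$, and put
$$\rho^k\cdot\rho^l=kl$$
whenever $\rho$ generates the centralizer of a nontrivial element. By (1), two commuting elements that are not both trivial lie in exactly one such centralizer. Its generator is unique up to inversion, so the formula is well defined. The three axioms are immediate.

Choose $N\le\Gamma$ normal in $P$ and of finite index $m$ in $P$. For commuting $x,y\in N$, put
$$\beta(x,y)=\sum_{s\in P/N}\phi(sxs^{-1})\cdot\phi(sys^{-1}).$$
Each term depends only on the coset of $s$. Conjugating both $x$ and $y$ by an element of $P$ permutes the terms, and so preserves $\beta$.

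For commuting $x,y\in P$, put $\langle x,y\rangle=\beta(x^m,y^m)$. This is symmetric and conjugation invariant. It is additive in $y\in C(x)$ by Lemma 2, applied to $f=\beta(x^m,\cdot)$ on the subgroup $N\cap C(x)$ of $C(x)$. So it is a pairing on $P$.

For any twist $T$, Lemma 1 now gives
$$0=\langle T,T\rangle=\sum_{s\in P/N}\phi(sT^ms^{-1})\cdot\phi(sT^ms^{-1}).$$
All terms are nonnegative, so $\phi(T^m)$ is trivial. Since $T\in\Gamma$ and $\Lambda$ is torsion-free, $\phi(T)$ is trivial. The twists generate $K$. $\blacksquare$

## 5. Proof of Theorem A

By Proposition 3, in both parts we may replace $\Gamma$ by $\Gamma/K$. So regard $\Gamma$ as a finite-index subgroup of $\pi^n$.

Let $N_j$ be the intersection of $\Gamma$ with the $j$th factor. Choose $m\ge1$ so that all $m$th powers in $\pi^n$ lie in $\Gamma$. Write $x\in\Gamma$ as $x_1\cdots x_n$, with $x_j$ in the $j$th factor. Then
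$$x^m=x_1^m\cdots x_n^m,\qquad x_j^m\in N_j.\tag{3}$$

**Part 1.** Suppose there is a $j$ such that $\phi(N_k)=1$ for all $k\ne j$. If $x_j=1$, then (3) gives $\phi(x)^m=1$, so $\phi(x)=1$. Thus $\phi$ factors through $p_j$.

Otherwise there are nontrivial elements $a\in\phi(N_j)$ and $b\in\phi(N_k)$ with $j\ne k$. They commute, so they have the same cyclic centralizer $Z$. Every $\phi(N_l)$ commutes with $a$ or with $b$, and so lies in $Z$. By (3), $\phi(x)^m\in Z$ for all $x\in\Gamma$. If $\phi(x)\neq1$, then $\phi(x)$ commutes with the nontrivial element $\phi(x)^m$ of $Z$, so $\phi(x)\in Z$ by (1). Thus the image is cyclic.

**Part 2.** Let $f:\Gamma\to\mathbb Q$ be a homomorphism. On $N_j$, conjugation by $x_j$ agrees with conjugation by $x$, so $f|_{N_j}$ is $\Gamma_j$-invariant. By Lemma 2, $f_j(y)=f(y^m)/m$ is a homomorphism on $\Gamma_j$. By (3), $f=\sum_j f_j\circ p_j$.

This decomposition is unique. In any such decomposition, $f_j$ agrees with $f$ on the finite-index subgroup $N_j$ of $\Gamma_j$, and that determines $f_j$. $\blacksquare$

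## Appendix. The disk

Let $PB_n=\pi_1(\mathrm{PConf}_n(\mathbb C))$, and let $Q:PB_3\to F_2$ be the quotient by the centre. Let $R_*:PB_4\to PB_3$ be induced by
$$R(a,b,c,d)=(ab+cd,\ ac+bd,\ ad+bc).$$
For hyperbolic targets the following is [C2, Theorem 1.4]. For free targets it is due to Cohen, Falk and Randell [CFR].

**Theorem B.** *Let $n\ge3$ and let $\Lambda$ satisfy (C). Every homomorphism $\phi:PB_n\to\Lambda$ with noncyclic image factors through $Q\circ f_3$ or $Q\circ R_*\circ f_4$, where $f_k:PB_n\to PB_k$ forgets all but $k$ strands.*

We treat $\infty$ as a marked point, which merges the two cases. The language of living and dead twists follows [KMM].

Place the points $1,\dots,n$ at the vertices of a convex polygon, and let $X=\{1,\dots,n,\infty\}\subset S^2$. The quotient of $PB_n$ by its centre is the pure mapping class group $M(X)$ of $(S^2,X)$. An *arc* is an embedded arc joining two marked points and missing the others. Its *twist* is the Dehn twist about the boundary of a thin neighbourhood. We use three standard facts; see [FM, §1.3, §4.2 and Chapter 9] and [MM].

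- **(D1)** Disjoint arcs have commuting twists. In a marked disk or sphere, arcs with the same endpoints have twists that are conjugate in the pure mapping class group.
- **(D2)** The twists $T_{jk}$ of the straight chords generate $PB_n$. For $n=3$, their product in a suitable order is central.
- **(D3)** The kernel of $M(X)\to M(X\setminus\{j\})$ is the point-pushing subgroup $U_j\cong\pi_1(S^2\setminus(X\setminus\{j\}))$. It is generated by the twists of certain arcs from $j$, one to each other marked point. Their product in a suitable order is $1$.

*Proof of Theorem B.* By (C), the image is nonabelian, and only the identity can centralize a nonabelian subgroup of $\Lambda$. So $\phi$ descends to $M(X)$.

**Some triangle has nonabelian image.** Let $G_{hjk}=\langle T_{hj},T_{jk},T_{hk}\rangle$, the pure braid group of a thin neighbourhood of the solid triangle $hjk$. Suppose that every $\phi(G_{hjk})$ is abelian. Then the images of two chord twists commute whenever the chords are disjoint or share an endpoint.

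If $hk$ crosses $jl$, replace $hk$ by an arc running just outside the sides $hj$ and $jk$. This arc misses $jl$. Its twist is conjugate to $T_{hk}$ in $G_{hjk}$, so it has the same image. Thus the images of all chord twists commute, a contradiction.

Relabel so that $\phi(G_{123})$ is nonabelian. Then $\phi$ kills the centre of $G_{123}$. By (D2), any two of $\phi(T_{12}),\phi(T_{23}),\phi(T_{13})$ generate $\phi(G_{123})$, so no two of them commute.

**At most one other point matters.** Call a pair of marked points *living* if the twists of arcs joining them have nontrivial image, and *dead* otherwise. This is well defined by (D1).

Two points outside $\{1,2,3\}$ form a dead pair, because they can be joined by an arc missing the triangle, and its twist centralizes $G_{123}$. By the product relation in (D3), a point that lies in one living pair lies in at least two.

Suppose that two distinct points $j,k\notin\{1,2,3\}$ both lie in living pairs. After permuting $1,2,3$, we may then assume that $\{j,1\}$ and $\{3,k\}$ are living. Extend the sides $12$ and $23$ to a simple path through $j,1,2,3,k$ in that order. Let $\sigma$ and $\tau$ be the twists of its first and last arcs. In the sequence
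$$T_{23},\quad\sigma,\quad\tau,\quad T_{12},$$
consecutive terms commute and every term has nontrivial image. By (1), $\phi(T_{23})$ commutes with $\phi(T_{12})$, a contradiction.

**Conclusion.** By (D3), there is therefore a four-element set $X_0\subseteq X$ such that $\phi(U_j)=1$ for all $j\notin X_0$. Forget these points one at a time. Each step maps the remaining point-pushing subgroups onto the corresponding ones in the quotient. So $\phi$ factors through $M(X_0)$.

The cross-ratio identifies $M(X_0)$ with $\pi_1(\mathbb C\setminus\{0,1\})=F_2$. If $\infty\in X_0$, the cross-ratio is the ratio $(y_1-y_2)/(y_1-y_3)$ of the three finite points, which induces $Q\circ f_3$. Otherwise it is
$$\frac{(a-d)(b-c)}{(a-c)(b-d)}.$$
This is the same ratio evaluated at $(y_1,y_2,y_3)=R(a,b,c,d)$, so it induces $Q\circ R_*\circ f_4$. $\blacksquare$
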